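\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CS}{C_{\mathrm{SHS}}}
\newcommand{\CE}{C_{\mathrm{ex}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{How Far Can Helper Selection Take Regenerating Codes? The Optimal Storage-Bandwidth Tradeoff to First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regenerating code repairs a failed node by downloading $\beta$ symbols from each of $d$ helpers. Ahmad and Wang found the parameters for which choosing the helpers improves the storage-bandwidth tradeoff. The size of the improvement, and the best way to choose, remained open. This paper shows that $d$ well-chosen helpers are almost as good as all $n-1$ surviving nodes, and never better. For total repair bandwidth $\gamma=d\beta$, no selection scheme, however it adapts to past failures, protects a file larger than $\sum_{i=0}^{k-1}\min(\alpha,\gamma(1-\frac{i}{n-1}))$. Fixed helper sets taken from an expander graph protect a $1-O(d^{-1/2})$ fraction of this amount, uniformly in $n,k,\alpha,\beta$. The order $d^{-1/2}$ cannot be improved.

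For all $(n,k,d)$, the minimum bandwidth and the minimum storage are shown to equal static extremal quantities, and both are attained with fixed helper sets and exact repair. Between these extremes, dynamic selection can strictly beat every fixed selection, even with single failures. The converse proves a conjecture recorded by Hollmann and Poh on the largest rate of a code with given locality. The first-order equivalence between $d$ and $n-1$ helpers is also proved for exact repair.
\end{abstract}

\section{Introduction}
\IEEEPARstart{R}{eplacing} lost nodes accounts for much of the traffic in a distributed storage system. In the model of Dimakis \emph{et al.}~\cite{dimakis}, a file of size $\M$ is spread over $n$ nodes of capacity $\alpha$, and any $k$ nodes must be able to recover it. A failed node is replaced by a \emph{newcomer}, which downloads $\beta$ from each of $d$ \emph{helpers}. Under \emph{blind helper selection} (BHS) the newcomer has no say in who helps it, and the largest file that can be protected has size $\sum_{i=0}^{k-1}\min(\alpha,(d-i)^+\beta)$. For a given total bandwidth $\gamma=d\beta$, this is largest when $d=n-1$, where it equals
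\begin{equation}\label{eq:B}
B=B(n,k,\alpha,\gamma)=\sum_{i=0}^{k-1}\min\left(\alpha,\ \gamma\Big(1-\frac{i}{n-1}\Big)\right).
\end{equation}
Contacting every node for every repair is expensive, so small $d$ is preferred in practice. With BHS this has a high price, since the file can never exceed $d\alpha$.

A newcomer can often choose its helpers. It may use a fixed table, which is \emph{stationary helper selection} (SHS), or decide from the failures seen so far, which is \emph{dynamic helper selection} (DHS). Hollmann~\cite{hollmann13,hollmann14} bounded the rate under DHS in several special cases. Ahmad and Wang~\cite{part1} proved that selection improves on BHS somewhere on the tradeoff curve unless $k\le\lceil n/(n-d)\rceil$, or $d=1$, $k=3$ and $n$ is odd. Their \emph{family} and \emph{family-plus} schemes witness the improvement and are optimal for certain parameters. Three questions remained. How large is the improvement in general, and which scheme attains it? Does DHS ever beat SHS when single failures are the only disturbance? Is the min-cut value of a scheme always attained by a code?

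The main result of this paper answers the first question to first order in $d$. The optimal file size lies between $(1-O(d^{-1/2}))B$ and $B$ for all parameters. Thus a constant number of helpers, independent of $n$ and $k$, comes within any prescribed fraction of the tradeoff of a fully connected system. The \emph{converse} must cover arbitrary adaptive schemes, and we obtain it by letting nodes fail at random. The \emph{achievability} uses expander graphs. A second converse shows that the loss really has order $d^{-1/2}$. We also characterize both ends of the curve exactly, and we answer the other two questions affirmatively.

Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:comparison} reviews earlier work. Section~\ref{sec:preview} illustrates the results, which are stated in Section~\ref{sec:results}. Sections~\ref{sec:converse} and~\ref{sec:ach} prove the converse and the achievability. Section~\ref{sec:ends} treats the ends of the curve, Section~\ref{sec:sep} separates DHS from SHS, and Section~\ref{sec:conc} concludes. Three longer proofs are in the appendices.

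\section{Problem Statement}\label{sec:problem}
\subsection{Parameters and Selection Schemes}
We use the model of~\cite{part1}. The nodes are $[n]=\{1,\dots,n\}$, and $1\le k,d\le n-1$, $\alpha,\beta>0$, $\gamma=d\beta$. Nodes $F_1,F_2,\dots$ fail one at a time, and each is repaired before the next failure. A DHS scheme gives the newcomer at time $\tau$ a set of $d$ helpers in $[n]\setminus\{F_\tau\}$, as a function of $F_1,\dots,F_\tau$. An SHS scheme always uses the same set $D_v$ to repair node $v$. Repair is functional unless stated otherwise: the newcomer need not store what the failed node stored.

All graphs denoted by $G$ are simple and undirected. We write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number between disjoint sets $S$ and $T$.

\subsection{Cuts in the Information Flow Graph}
The information flow graph of a failure history has an input vertex and an output vertex, joined by an edge of capacity $\alpha$, for each initial node and each newcomer. We call such a pair an \emph{incarnation}. It is \emph{active} until its node fails. The source feeds the initial incarnations through edges of infinite capacity. Each newcomer is fed through edges of capacity $\beta$ by the active incarnations of its helper nodes, and we also call these incarnations its helpers.

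Describe a cut by the set $X$ of incarnations whose output vertex is on the side of the data collector. When every input vertex is placed on its cheaper side, the cut has value $\cost(X)$, the sum over $x\in X$ of
\begin{equation}\label{eq:cost}
\cost_X(x)=\begin{cases}\alpha,& x\text{ initial},\\
\min\big(\alpha,\ \beta\cdot\#\{\text{helpers of }x\text{ outside }X\}\big),& x\text{ a newcomer}.\end{cases}
\end{equation}
For a scheme $A$, let $C_A$ be the minimum of $\cost(X)$ over all finite histories and all $X$ that contain at least $k$ active incarnations. Define
\[
C=\max_{A\text{ dynamic}}C_A,\qquad \CS=\max_{A\text{ stationary}}C_A .
\]
These extrema are attained, because only finitely many cut values are at most $k\alpha$. The optimal storage-bandwidth tradeoff is the region $\{(\alpha,\beta):C\ge\M\}$.

The following formula sharpens \cite[Prop.~5]{part1} to an equality, and extends \cite[Prop.~6]{part1} from the family scheme to every stationary scheme.

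\begin{lemma}\label{lem:shs}
For an SHS scheme $A$ with helper sets $D_v$,
\[
C_A=\min_{v_1,\dots,v_k\text{ distinct}}\ \sum_{i=1}^k\min\big(\alpha,\ \beta\,|D_{v_i}\setminus\{v_1,\dots,v_{i-1}\}|\big).
\]
\end{lemma}
\begin{IEEEproof}
If $v_1,\dots,v_k$ fail in this order, the $k$ newcomers form a cut with the displayed value. Conversely, let $X$ contain $k$ active incarnations. For every node represented in $X$, select its oldest incarnation in $X$. List the selected incarnations from oldest to youngest, and let $v_1,v_2,\dots$ be their nodes. There are at least $k$ of them. Any helper of the $i$th one that lies in $X$ is located at one of $v_1,\dots,v_{i-1}$. So the $i$th one costs at least the $i$th summand. All other costs are nonnegative.
\end{IEEEproof}

\subsection{From Cuts to Codes}
By the cut-set bound~\cite{dimakis}, any code that follows scheme $A$, linear or not, has $\M\le C_A$. Wu~\cite{wu} proved that the bound is attained for BHS, and \cite{part2} proved this at the minimum-bandwidth point of the family schemes. It is attained for every scheme.

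\begin{lemma}\label{lem:code}
Let $\alpha,\beta,\M$ be positive integers with $\M\le C_A$. Over every field of size $q>2^n\alpha$ there is a linear code that follows $A$ and protects a file of $\M$ symbols through an unlimited number of failures.
\end{lemma}

The proof is in Appendix~\ref{app:code}. Since $C_A$ is monotone and homogeneous in $(\alpha,\beta)$, it follows that $C$ is the information-theoretic capacity of the system.

\section{Comparison with Existing Results}\label{sec:comparison}
\begin{table}[t]
\caption{What was known under optimal helper selection, and what is proved here.}
\label{tab:comp}
\centering
\begin{tabular}{|p{3.1cm}||p{6.2cm}|p{6.2cm}|}
\hline
 & Earlier work & This paper\\ \hline\hline
Entire curve & Criterion for a gain over BHS; optimum for $d$ even, $n=d+2$, $k=\frac n2+1$ \cite{part1} & Optimum within a factor $1-O(d^{-1/2})$ for all parameters; this order is sharp\\ \hline
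Minimum bandwidth & $k=n-1$, under divisibility conditions \cite{hollmann14,part1} & Exact extremal characterization for all $(n,k,d)$\\ \hline
Largest rate & $\alpha=\beta$, $\alpha=d\beta$, or $d=2$ \cite{hollmann13,hollmann14} & All $d,\alpha,\beta$\\ \hline
DHS versus SHS & Separated when helpers can be unavailable \cite{unavail} & Equal at both ends; separated in between, with all helpers available\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:comp} summarizes the closest results. Fractional repetition codes~\cite{fr} use fixed helpers at minimum bandwidth. Silberstein and Etzion~\cite{se} optimized them with Tur\'an graphs and graphs of large girth, and \cite{part2} generalized them to the family schemes. Locally repairable codes~\cite{gopalan} use fixed helpers and place no restriction on the download from each. Our exact results show that suitable codes of these two kinds are optimal among all dynamic functional-repair schemes. Recently, Gao and Shum~\cite{gaoshum} used a causal selection rule to meet the BHS bound without computation at the helpers. For exact repair without selection, Tian~\cite{tian} has determined the tradeoff when $k=d$, and cascade codes~\cite{cascade} give constructions for all $k\le d$.

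Several of our tools have precedents. Ernvall \emph{et al.}~\cite{ernvall} compared heterogeneous and homogeneous systems by averaging over relabelings of the nodes. Such averaging handles fixed helper sets; our converse has to handle helper sets that react to the failures. Luby~\cite{luby} used random failures to bound the repair rate in a different model. The $\sqrt d$ term of our second converse is related to the discrepancy bounds of Alon~\cite{alon} and of R\"aty, Sudakov and Tomon~\cite{rst}. Our exact-repair construction follows the method of Alon, Edmonds and Luby~\cite{ael}.

\section{Preview of the Results}\label{sec:preview}
\emph{Result 1:} Let $k=n/2$ be a multiple of $2d$, with $d$ large. At $\alpha=\gamma$, the family-plus scheme protects a file of size $k\gamma/2$ \cite[Cor.~1]{part1}. The optimum is $(\frac34+o(1))k\gamma$, so one third of the repair bandwidth can be saved. When $k/n$ is small, the saving approaches one half.

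\emph{Result 2:} For $k=n/2$ and $\gamma=2\alpha$, a file of size $(1-O(d^{-1/2}))k\alpha$ can be protected. Hence near-minimal storage is compatible with repairs that download two nodes' worth of data from a constant number of helpers, however large $n$ is.

\emph{Result 3:} For $(n,k,d)=(20,10,10)$, no optimality result was obtained in~\cite{part1}. At $\alpha=\gamma$ the family scheme protects $75\beta$, and no scheme protects more than $76\beta$. For $(10,4,3)$, the entire optimal curve is $C=3\min(\alpha,3\beta)$ and is attained on the Petersen graph.

\emph{Result 4:} For $(n,k,d)=(77,74,57)$ and $\alpha=2\beta$, the optimum is $146\beta$, while every stationary scheme is limited to $145\beta$.

\section{The Main Results}\label{sec:results}
The first proposition is the central result. Recall $B$ from~\eqref{eq:B}.

\begin{proposition}\label{prop:main}
There is an absolute constant $c$ such that, for all $n,k,d,\alpha,\beta$,
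\[
\Big(1-\frac{c}{\sqrt d}\Big)B\ \le\ \CS\ \le\ C\ \le\ B .
\]
\end{proposition}

The upper bound is proved in Section~\ref{sec:converse} and the lower bound in Section~\ref{sec:ach}. The curved part of $B$ begins at about $\alpha=(1-k/n)\gamma$, below which $B=k\alpha$. Along that part, the error term has the right order.

\begin{proposition}\label{prop:sharp}
For every $\eps\in(0,\frac12)$ there is $c_\eps>0$ with the following property. If $\eps n\le k\le(1-\eps)n$, $\alpha\ge(1-\frac kn+\eps)\gamma$ and $1/c_\eps\le d\le c_\eps n^{2/3}$, then
\[
C\le\Big(1-\frac{c_\eps}{\sqrt d}\Big)B .
\]
\end{proposition}

The proof is in Appendix~\ref{app:sharp}. To describe the ends of the curve, let
\[
e^*(n,k,d)=\min_G\ \max_{|S|=k}e(S),
\]
where $G$ ranges over graphs on $n$ vertices with minimum degree at least $d$. Let $K(n,k,d)$ be the largest dimension of a linear code of length $n$, over any finite field, that has distance at least $n-k+1$ and in which each coordinate is a linear function of at most $d$ others.

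\begin{proposition}\label{prop:ends}
For all $(n,k,d)$:
\begin{enumerate}
\item[(a)] if $\alpha\ge d\beta$, then $C=\CS=\beta\,(kd-e^*(n,k,d))$;
\item[(b)] if $\alpha\le\beta$, then $C=\CS=\alpha\,K(n,k,d)$.
\end{enumerate}
Both values are attained by linear exact-repair codes. Thus the minimum bandwidth is $\gamma=d\M/(kd-e^*)$ and the minimum storage is $\alpha=\M/K$.
\end{proposition}

Adaptation therefore gains nothing in these two ranges, and by Proposition~\ref{prop:main} it gains at most a fraction $O(d^{-1/2})$ anywhere. It can nevertheless gain an arbitrary number of nodes' worth of storage.

\begin{proposition}\label{prop:sep}
Let $\alpha=s\beta$ for an integer $s\ge2$. Put $r=n-k$ and $m=n-1-d$, and suppose that $2s-1\le r\le m\le\frac{n-1}{2s}$. Then $C=(k-1)\alpha$. If moreover $n\binom mr>(s-1)\binom nr$, then
\[
\CS\le\Big(k-\frac{s+1}{2}\Big)\alpha<C .
\]
For each $s$, all the conditions hold when $r=2s-1$, $n=2sm+1$ and $m$ is large.
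\end{proposition}

Finally, let $\CE(n,k,d)$ be the capacity when each node must be rebuilt exactly from a fixed set of $d$ helpers, with $\alpha$ and $\gamma$ held fixed. Nonlinear codes are allowed; Appendix~\ref{app:exact} gives the formal definition. For $d=n-1$ there is nothing to select, so $\CE(n,k,n-1)$ is the classical exact-repair capacity.

\begin{proposition}\label{prop:exact}
We always have $\CE(n,k,d)\le\CE(n,k,n-1)$. For fixed $\kappa\in(0,1)$ and $k=\lceil\kappa n\rceil$,
\[
\lim_{d\to\infty}\ \liminf_{n\to\infty}\frac{\CE(n,k,d)}{n}=\lim_{n\to\infty}\frac{\CE(n,k,n-1)}{n},
\]
and in particular both sides exist.
\end{proposition}

The proof is in Appendix~\ref{app:exact}, and does not require knowing the value of the limit. For example, the minimum-storage codes of~\cite{yebarg} show that the limit is $\kappa\alpha$ when $\gamma\ge\alpha/(1-\kappa)$. So the conclusion of Result~2, with an error that tends to $0$ as $d$ grows, also holds under exact repair.

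\section{The Converse}\label{sec:converse}
A scheme can exploit a predictable failure sequence by downloading from the nodes that will fail next. Independent uniform failures remove this advantage.

Let $Z_i$ be the size of the intersection of a fixed $d$-subset of an $(n-1)$-set with a uniformly random $i$-subset. Thus $\E Z_i=di/(n-1)$.

\begin{lemma}\label{lem:random}
Fix a DHS scheme and $1\le\ell\le n$. Let $F_1,\dots,F_\tau$ be independent and uniform on $[n]$, and let $S$ be an independent uniform $\ell$-subset of $[n]$. Let $x_0,\dots,x_{\ell-1}$ be the active incarnations of the nodes of $S$ at time $\tau$, from oldest to youngest. Let $z_i$ be the number of helpers of $x_i$ among them. As $\tau\to\infty$, the probability that all $x_i$ are newcomers tends to $1$, and $z_i$ converges in distribution to $Z_i$.
\end{lemma}
\begin{IEEEproof}
Some node has not failed with probability at most $n(1-1/n)^\tau$, which tends to $0$.

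Fix $t\le\tau$ and condition on $F_1,\dots,F_t$. This determines the node $v=F_t$ and the helper set $D$ used at time $t$. Let $O$ be the set of nodes in $S\setminus\{v\}$ that do not fail after time $t$. The event that $x_i$ is the newcomer of time $t$ says that $v\in S$, that $v$ does not fail again, and that $|O|=i$. This event, and the law of $(S,F_{t+1},\dots,F_\tau)$, are invariant under all permutations of $[n]$ that fix $v$. Conditionally on the event, $O$ is therefore a uniform $i$-subset of $[n]\setminus\{v\}$, and $z_i=|D\cap O|$ has the law of $Z_i$. Averaging over $t$ and $F_1,\dots,F_t$ shows that $z_i$ has this law conditionally on $x_i$ being a newcomer.
\end{IEEEproof}

We can now prove the upper bound of Proposition~\ref{prop:main} in a stronger form.

\begin{proposition}\label{prop:converse}
For all parameters,
\begin{equation}\label{eq:U}
C\le\sum_{i=0}^{k-1}\E\min\big(\alpha,(d-Z_i)\beta\big)\le B .
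\end{equation}
\end{proposition}
\begin{IEEEproof}
Apply Lemma~\ref{lem:random} to a scheme $A$ with $\ell=k$, and let $X=\{x_0,\dots,x_{k-1}\}$. Every outcome satisfies $C_A\le\cost(X)$. Each $x_i$ costs at most $\alpha$, and costs $\min(\alpha,(d-z_i)\beta)$ if it is a newcomer. Take expectations and let $\tau\to\infty$ to obtain the first inequality. The second is Jensen's inequality, since $\E(d-Z_i)\beta=\gamma(1-\frac{i}{n-1})$.
\end{IEEEproof}

\begin{remark}
The same proof gives the bound $B$ when a newcomer may divide $\gamma$ unequally among the survivors, depending on the history. In the notation of Lemma~\ref{lem:random}, its expected download from nodes outside $O$ is still $\gamma(1-\frac i{n-1})$.
\end{remark}

Hollmann and Poh~\cite{hp} record the conjecture that codes on $d+1$ nodes meeting the BHS bound have the largest rate possible for locality $d$ and given $\alpha,\beta$. The cases $\alpha=\beta$, $\alpha=d\beta$ and $d=2$ are in~\cite{hollmann13,hollmann14}. Proposition~\ref{prop:converse} gives all cases.

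\begin{corollary}\label{cor:rate}
For all parameters,
\[
C\le\frac{n}{d+1}\sum_{j=1}^{d}\min(\alpha,j\beta),
\]
with equality if $k=n-1$ and $d+1$ divides $n$. In particular, for $\alpha=j\beta$ with $j\in\{1,\dots,d\}$, the largest rate $\M/(n\alpha)$ over all $n$ and $k$ is $(d-\frac{j-1}{2})/(d+1)$.
\end{corollary}
\begin{IEEEproof}
Extend the first sum in~\eqref{eq:U} to $0\le i\le n-1$. Consider a node $v$ and a fixed set of $d$ other nodes, and order $[n]$ uniformly at random. The number $i$ of predecessors of $v$ is uniform, and given $i$, the number of the $d$ nodes that follow $v$ has the law of $d-Z_i$. Unconditionally, this number is uniform on $\{0,\dots,d\}$. This gives the bound.

For equality, split the nodes into groups of size $d+1$ and repair each node from the rest of its group. Extend a sequence of $n-1$ nodes in Lemma~\ref{lem:shs} by the remaining node, whose term is $0$. Each group then contributes $\sum_{j=0}^d\min(\alpha,j\beta)$.
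\end{IEEEproof}

\section{The Achievability}\label{sec:ach}
\subsection{Helper Selection on an Expander}
Let $G$ be a $d$-regular graph on $[n]$, and let $D_v$ be the neighborhood of $v$. Put $p=d/(n-1)$. Let $\Lambda$ be the operator norm of $A_G-p(J-I)$, where $A_G$ is the adjacency matrix and $J$ is the all-ones matrix. Testing this matrix against indicator vectors gives, for disjoint $T$ and $T'$,
\begin{equation}\label{eq:mix}
\Big|e(T)-p\binom{|T|}2\Big|\le\frac{\Lambda|T|}2,\qquad
\big|e(T,T')-p|T||T'|\big|\le\Lambda\sqrt{|T||T'|}.
\end{equation}

\begin{proposition}\label{prop:expander}
This scheme $A$ satisfies $C_A\ge(1-16\Lambda/d)B$ for all $k,\alpha,\beta$.
\end{proposition}
\begin{IEEEproof}
For $\alpha\ge\gamma$, the value $B$ is constant and $C_A$ is nondecreasing in $\alpha$. So assume $\alpha\le\gamma$. Then
\begin{equation}\label{eq:half}
k\alpha\ge B\ge\alpha\sum_{i=0}^{k-1}\Big(1-\frac i{n-1}\Big)\ge\frac{k\alpha}2 .
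\end{equation}
Put $\eta=\Lambda/d$. Fix a sequence $v_1,\dots,v_k$ in Lemma~\ref{lem:shs}, and let $V$ be its value. By~\eqref{eq:half}, it suffices to show that $V\ge B-8\eta k\alpha$.

Let $S=\{v_1,\dots,v_k\}$, $R=[n]\setminus S$ and $r=n-k\ge1$. Put
\[
a_i=|D_{v_i}\setminus\{v_1,\dots,v_{i-1}\}|,\qquad T=\{v_i:\beta a_i<\alpha\},\qquad t=|T|,\qquad a=\sum_{v_i\in T}a_i .
\]
Then $V=\alpha(k-t)+\beta a$ and $\beta a\le\alpha t$. The sum $a$ counts every edge inside $T$, at its earlier endpoint, and every edge from $T$ to $R$. Hence
\[
a\ge e(T)+e(T,R)=dt-e(T)-e(T,S\setminus T).
\]
Let $Q=p\big(\binom t2+tr\big)$, which also equals $dt-p\binom t2-pt(k-t)$, and let $u=t+r$. Applying~\eqref{eq:mix} to the two expressions gives
\[
a\ge Q-\Lambda\min\Big(\frac t2+\sqrt{tr},\ \frac t2+\sqrt{t(k-t)}\Big)\ge Q-\Lambda\min(u,k).
\]
Since $u+k\ge n$, we have $\min(u,k)=uk/\max(u,k)\le2uk/n$. Therefore
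\begin{equation}\label{eq:a}
\beta a\ge\beta Q-\frac{2\eta\gamma uk}{n}.
\end{equation}
The last $t$ terms of~\eqref{eq:B} are at most $\beta pr,\ \beta p(r+1),\dots,\beta p(r+t-1)$. So $B\le\alpha(k-t)+\beta Q$.

If $\gamma u\le4\alpha n$, these two bounds give $V\ge B-8\eta k\alpha$.

If $\gamma u>4\alpha n$, then $\beta a\le\alpha t\le\gamma ut/(4n)$. On the other hand,
\[
\beta Q=\frac{\gamma t(t-1+2r)}{2(n-1)}\ge\frac{\gamma ut}{2n}.
\]
Substituting both into~\eqref{eq:a} gives $t\le8\eta k$. Hence $V\ge\alpha(k-t)\ge B-8\eta k\alpha$.
\end{IEEEproof}

\subsection{Proof of the Lower Bound in Proposition~\ref{prop:main}}
We use the following published result. There is an absolute constant $c_0$ such that, whenever $d\le n/2$ and $nd$ is even, some $d$-regular graph on $n$ vertices has all its nontrivial eigenvalues in $[-c_0\sqrt d,c_0\sqrt d]$. For large $n$, a uniformly random $d$-regular graph has this property with high probability, by \cite{cgj} for $d=O(n^{2/3})$ and by \cite[Thm.~A]{ty} for the remaining degrees. Bounded $n$ is absorbed into $c_0$.

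Such a graph has $\Lambda\le c_0\sqrt d+1$. Complementation changes $A_G-p(J-I)$ to its negative, so the same bound can be met for $d>n/2$. If $nd$ is even, Proposition~\ref{prop:expander} now gives the claim.

If $nd$ is odd and $d\ge3$, use a $(d-1)$-regular graph and add an arbitrary helper to each set $D_v$. By Lemma~\ref{lem:shs}, adding helpers does not decrease $C_A$. Replacing $\gamma$ by $(d-1)\beta$ multiplies $B$ by at least $1-1/d$, so the claim again follows. For $d=1$ it is trivial once $c\ge1$. \hfill$\blacksquare$

\subsection{An Exact Curve from Graphs of Large Girth}
\begin{corollary}\label{cor:girth}
Let $k\le d+1$ and $\alpha\le\gamma$. If some graph on $n$ vertices has minimum degree at least $d$ and girth greater than $k$, then $C=\CS=(k-1)\alpha+\min(\alpha,(d-k+1)\beta)$.
\end{corollary}
\begin{IEEEproof}
Under any scheme, a newcomer and $k-1$ of its helpers form a cut of at most this value. Conversely, choose each $D_v$ among the neighbors of $v$. Any $k$ vertices induce a forest, so the numbers $z_i=|D_{v_i}\cap\{v_1,\dots,v_{i-1}\}|$ sum to at most $k-1$. The function $\varphi(z)=\alpha-\min(\alpha,(d-z)\beta)$ is convex and nondecreasing, and $\varphi(0)=0$. Hence $\sum_i\varphi(z_i)\le\varphi(k-1)$, and Lemma~\ref{lem:shs} applies.
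\end{IEEEproof}

\section{The Two Ends of the Tradeoff Curve}\label{sec:ends}
We prove Proposition~\ref{prop:ends}. In both parts, a suitable failure sequence drives any dynamic scheme into a configuration that can be used as a static code.

\subsection{Minimum Bandwidth}
\emph{Converse.} Fail every node once. Then form a graph on the active incarnations, joining two of them if one is a helper of the other. If a vertex has degree less than $d$, fail it. This removes fewer than $d$ edges and creates $d$ edges. After finitely many such steps, the minimum degree is at least $d$. Some $k$-set $X$ then spans at least $e^*$ edges, and~\eqref{eq:cost} gives $\cost(X)\le\beta(kd-e^*)$.

\emph{Achievability.} By scaling and monotonicity, take $\beta=1$ and $\alpha=d$. Let $G$ attain $e^*$ and have as few edges as possible. Call a vertex \emph{light} if its degree is $d$, and \emph{heavy} otherwise. No two heavy vertices are adjacent, since the edge between them could be deleted.

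Put one symbol from a large finite field on each edge. Edges with two light endpoints carry free symbols. The edges at each heavy vertex carry a codeword of a maximum distance separable (MDS) code of dimension $d$. These edge sets are disjoint, so the codewords can be chosen independently. A light node stores its $d$ edge symbols, and a heavy node stores the $d$ message symbols of its codeword. Each node can compute the symbols on its edges, and any $d$ of those symbols determine its content. So each node can be repaired exactly from $d$ neighbors, with one symbol from each.

Let $|S|=k$. Add to $S$ every heavy vertex that has more than $d$ neighbors in $S$, and call the result $S'$. The added nodes are determined by $S$, so the symbols stored in $S$ and in $S'$ have the same rank. A heavy vertex outside $S'$ has at most $d$ neighbors in $S'$, so the symbols on its edges to $S'$ are independent. The rank is therefore $d$ for each heavy vertex in $S'$, plus one for each edge that meets $S'$ and has no heavy endpoint in $S'$. This total equals $d|S'|-e(S')$.

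Every nonempty induced subgraph of $G$ has a vertex of degree at most $d$: take a light vertex if there is one, and otherwise there are no edges. Deleting such a vertex from $S'$ does not increase $d|S'|-e(S')$. Repeating until $k$ vertices remain shows that the rank is at least $kd-e^*$.

Over a large field, the space of all admissible edge labelings has a subspace of dimension $kd-e^*$ on which each of the $\binom nk$ read-out maps is injective. Use this subspace as the file space. The cut-set bound now gives $\CS\ge kd-e^*$, which proves part~(a). For regular $G$, this code is the fractional repetition code of~\cite{fr}. \hfill$\blacksquare$

\begin{remark}\label{rem:plane}
For $q\ge2$, we have $e^*(2(q^2+q+1),5,q+1)=4$ exactly when some graph on $2(q^2+q+1)$ vertices has minimum degree at least $q+1$ and girth at least $6$. By the equality case of the Moore bound, this happens exactly when a projective plane of order $q$ exists. A closed formula for $C$ at all finite parameters would therefore decide the existence of projective planes of every order.
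\end{remark}

\subsection{Minimum Storage}
If $\alpha\le\beta$, each cost in~\eqref{eq:cost} is $0$ or $\alpha$ and does not depend on $\beta$. So take $\alpha=\beta=1$; then $C$ is an integer. A code counted by $K(n,k,d)$ is a stationary exact-repair code, so $\CS\ge K$.

Conversely, apply Lemma~\ref{lem:code} to an optimal scheme with $\M=C$. At every time, node $v$ is described by a vector $w_v\in\mathbb F_q^{\M}$, and any $k$ of these vectors span the space. Call $v$ \emph{local} if $w_v$ is a linear combination of at most $d$ other current vectors. If some node $v$ is not local, fail it. No such relation for another node has a nonzero coefficient on $w_v$, since solving for $w_v$ would show that $v$ is local. So the local nodes remain local, and the newcomer is local as well. After at most $n$ steps every node is local. The vectors are then the columns of a generator matrix of a code counted by $K(n,k,d)$. Hence $K\ge C$, which proves part~(b). \hfill$\blacksquare$

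\section{Dynamic Versus Stationary Selection}\label{sec:sep}
We prove Proposition~\ref{prop:sep}. Here it is convenient to specify, for each newcomer $x$, the set $N(x)$ of the $m$ surviving nodes that do \emph{not} help it. A stationary scheme must fix $n$ such sets in advance, and some of them overlap heavily. A dynamic scheme needs to keep only a few sets disjoint at any one time.

\subsection{The Bound for Stationary Schemes}
The $n$ fixed non-helper sets contain $n\binom mr$ subsets of size $r$, counted with multiplicity. If this exceeds $(s-1)\binom nr$, some $r$-set $R$ lies in the non-helper sets of $s$ different nodes. These nodes are outside $R$. In Lemma~\ref{lem:shs}, list $[n]\setminus R$ with these $s$ nodes last. The $j$th from the end has at most $j-1$ helpers outside its predecessors. So
\[
\CS\le(k-s)\alpha+\binom s2\beta=\Big(k-\frac{s+1}2\Big)\alpha .
\]
For $r=2s-1$ and $n=2sm+1$, the ratio $\binom mr/\binom nr$ tends to $(2s)^{-r}$ as $m\to\infty$, so the counting condition holds for large $m$. For $s=2$ it holds at $m=19$, which is Result~4.

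\subsection{The Dynamic Scheme}
Call a newcomer \emph{fresh} as long as it is active and fewer than $s$ of its helpers have failed. After each failure, give the newcomer the lexicographically first non-helper set that is disjoint from $N(x)$ for every $x$ that is still fresh.

To see that this is possible, let $x_1,\dots,x_j$ be fresh just after node $v_{j+1}$ fails. List them from oldest to youngest, and let $v_1,\dots,v_j$ be their nodes. Each $x_i$ has been fresh since its creation, so the sets $N(x_i)$ are pairwise disjoint. For every pair $i<i'\le j+1$, node $v_{i'}$ has failed since $x_i$ was created. So either $v_{i'}\in N(x_i)$, or $v_{i'}$ is the node of a failed helper of $x_i$. The first alternative holds for at most $j$ pairs, by disjointness. The second holds for at most $j(s-1)$ pairs, by freshness. Thus $\binom{j+1}2\le js$, which gives $j\le2s-1$. At least $n-1-(2s-1)m\ge m$ survivors remain available.

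\subsection{Analysis of the Dynamic Scheme}
Fix a history and a set $X$ with at least $k$ active incarnations. Let $Y_t$ be the set of nodes whose active incarnation after time $t$ is outside $X$. If $|Y_0|\le r$, the initial incarnations alone cost at least $k\alpha$. Otherwise, stop at the first time when $|Y_t|=r$. Later incarnations have nonnegative cost and can be ignored.

Define the \emph{saving} $\sigma_t$ as $\alpha(n-|Y_t|)$ minus the total cost of the members of $X$ created up to time $t$. Then $\sigma_0=0$, and it suffices to prove $\sigma_t\le\alpha$ for all $t$. A newcomer $x\in X$ created at time $t$ costs $\min(\alpha,\beta|Y_t\setminus N(x)|)$. Call it \emph{cheap} if this is less than $\alpha$, that is, if $|Y_t\setminus N(x)|\le s-1$.

We show by induction that $\sigma_t\le\alpha$, and that whenever $\sigma_t>0$ there is an \emph{anchor}. An anchor is a cheap newcomer $x$, created at a time $t_0\le t$, such that $F_u\in Y_{u-1}$ for all $t_0<u\le t$. Consider the step at time $t$.

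\emph{Case 1: $F_t\notin Y_{t-1}$.} If the newcomer is outside $X$, or is in $X$ and is not cheap, the saving drops by $\alpha$ and becomes nonpositive. If the newcomer is cheap, the saving does not increase, and the newcomer is an anchor.

\emph{Case 2: $F_t\in Y_{t-1}$, and the newcomer is outside $X$ or is not cheap.} The saving is unchanged, and any anchor remains an anchor.

\emph{Case 3: $F_t\in Y_{t-1}$, and the newcomer $x'$ is cheap.} Suppose there is an anchor $x$ at time $t-1$, created at time $t_0$. Then $Y_t\subseteq Y_{t_0}$, and all failures in $(t_0,t]$ occurred in $Y_{t_0}$. This set excludes the node of $x$ and contains at most $s-1$ of its helper nodes. So $x$ is still fresh when $x'$ is created, and $N(x')\cap N(x)=\emptyset$. Hence
\[
|Y_t\setminus N(x')|\ge|Y_t\cap N(x)|\ge r-(s-1)\ge s,
\]
which contradicts the cheapness of $x'$. So there is no anchor, and $\sigma_{t-1}\le0$. The saving increases by at most $\alpha$, and $x'$ is an anchor.

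This completes the induction and proves $C\ge(k-1)\alpha$. Finally, $r\le m$ means $k\ge d+1$. Under any scheme, a set of $k$ active incarnations containing the latest newcomer and all its helpers costs at most $(k-1)\alpha$. So $C=(k-1)\alpha$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}
The limit of helper selection is the tradeoff of a fully connected system with the same total repair bandwidth. No adaptive scheme exceeds it, and a fixed expander approaches it with a relative loss of $O(d^{-1/2})$, an order that is best possible. Fixed helpers are exactly optimal for minimum bandwidth and for minimum storage, but not always in between.

We have not determined the exact interior tradeoff for every fixed $d$, and Remark~\ref{rem:plane} indicates that a closed formula should not be expected. The constants in Propositions~\ref{prop:main} and~\ref{prop:sharp} are not optimized, and the best coefficient of $d^{-1/2}$ is open. So are the rate of convergence in Proposition~\ref{prop:exact} and the construction of near-optimal codes over small fields.

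\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}
The argument follows the approach of~\cite{wu}, with an invariant that covers all sets of nodes. For $S\subseteq[n]$, let $\rho(S)$ be the least cost of a set $X$ containing the active incarnations of $S$. Let $W_v\subseteq\mathbb F_q^{\M}$ be spanned by the $\alpha$ coding vectors of node $v$, and put $W_S=\sum_{v\in S}W_v$. We maintain
\begin{equation}\label{eq:inv}
\dim W_S\ge\min(\M,\rho(S))\quad\text{for all }S\subseteq[n].
\end{equation}
For $|S|=k$, this says that the file can be recovered. Initially $\rho(S)=\alpha|S|$, and a Reed--Solomon code of length $n\alpha$ satisfies~\eqref{eq:inv}.

Suppose node $v$ fails and the scheme chooses the helper set $D$. Let $\rho'$ be the new cut function, and fix $S$ with $v\notin S$. Then $\rho'(S)\le\rho(S)$, so \eqref{eq:inv} persists for $S$. Adding the newcomer to a cheapest cut for $S$, or for $S\cup T$ with $T\subseteq D$, shows that
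\begin{equation}\label{eq:rec}
\rho'(S\cup\{v\})\le\min\Big(\rho(S)+\alpha,\ \min_{T\subseteq D}\big[\rho(S\cup T)+\beta|D\setminus T|\big]\Big).
\end{equation}
By the defect form of Rado's theorem on independent transversals \cite[Ch.~11]{oxley}, one can choose $\beta$ vectors from each $W_u$, $u\in D$, that together with $W_S$ span a space of dimension
\[
\min_{T\subseteq D}\big[\dim W_{S\cup T}+\beta|D\setminus T|\big].
\]
Keeping a suitable $\alpha$ of these vectors achieves the minimum of this number and $\dim W_S+\alpha$. By~\eqref{eq:inv} and~\eqref{eq:rec}, that minimum is at least $\min(\M,\rho'(S\cup\{v\}))$.

Now treat the coefficients used by the helpers and by the newcomer as indeterminates. We have shown that, for each $S$, the required rank is guaranteed by the nonvanishing of a minor that is not identically zero. This minor has degree at most $2\alpha$. The product of the $2^{n-1}$ minors has degree at most $2^n\alpha<q$, so it is nonzero at some point over $\mathbb F_q$. Repairing with those coefficients preserves~\eqref{eq:inv}. \hfill$\blacksquare$

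\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
In Section~\ref{sec:converse} the data collector was chosen at random. We now show that a better collector always exists.

\begin{lemma}\label{lem:disc}
For every $\eps\in(0,\frac12)$ there are $a,b>0$ such that the following holds. Let $d\ge1$, let $G$ be a graph on $[n]$ with $e\le nd$ edges, and let $w_v\in[0,d]$ for $v\in[n]$. Put $\Phi(S)=e(S)-\sum_{v\in S}w_v$. If $\eps n\le k\le(1-\eps)n$ and $\overline\Phi$ is the average of $\Phi$ over $k$-sets, then
\[
\max_{|S|=k}\Phi(S)\ge\overline\Phi+\frac{ae}{\sqrt d}-b(n+d^2).
\]
\end{lemma}
\begin{IEEEproof}
Extend $\Phi$ to $[0,1]^n$ by $\Phi(x)=\sum_{uv\in G}x_ux_v-\sum_vw_vx_v$. Put $\kappa=k/n$. Then $\overline\Phi\le\Phi(\kappa\one)$.

Every $x\in[0,1]^n$ with coordinate sum $k$ can be rounded to a $k$-set with a loss of at most $n$, by pipage rounding~\cite{pipage}. Indeed, add $t$ to one fractional coordinate and subtract $t$ from another. This changes $\Phi$ by a term linear in $t$, minus at most $t^2$. Move in the direction in which the linear term is nonnegative, until a coordinate becomes integral. Each step loses at most $1$, and at most $n$ steps are needed.

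It therefore suffices to find $y\in[-\eps,\eps]^n$ with coordinate sum $0$ for which
\[
g(y)=\Phi(\kappa\one+y)-\Phi(\kappa\one)=\sum_v(\kappa\deg v-w_v)y_v+\sum_{uv\in G}y_uy_v
\]
is large. Let $\Delta=10d/\eps$, let $H$ be the set of vertices of degree greater than $\Delta$, and let $h$ be the sum of their degrees.

\emph{Case 1: $h\ge e/2$.} Put $\zeta=|H|/n$ and $y=\eps(\one_H-\zeta\one)$. We have $d|H|\le\eps h/10$, and $\zeta\le\eps/5$ because $h\le2nd$. The linear part of $g(y)$ is at least
\[
\eps(\kappa h-d|H|-2\zeta nd)\ge\eps(\eps h-3d|H|)\ge\tfrac7{10}\eps^2h .
\]
In the quadratic part, only edges leaving $H$ contribute negatively, and their total is at least $-\eps^2\zeta h\ge-\eps^2h/5$. So $g(y)\ge\eps^2h/2\ge\eps^2e/4$.

\emph{Case 2: $h<e/2$.} The graph $G-H$ has at least $e/2$ edges. Give its vertices independent uniform signs $\xi_v$. Let $\Xi_v$ be the sum of the signs of the neighbors of $v$ in $G-H$. Define
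\[
\psi(t)=\max\Big(-1,\min\Big(1,\frac t{3\sqrt\Delta}\Big)\Big),\qquad
z_v=\frac{\xi_v+\psi(\Xi_v)}2\quad(v\notin H),\qquad z_v=0\quad(v\in H).
\]
Then $|z_v|\le1$ and $\E z_v=0$.

Let $uv$ be an edge of $G-H$. By Chebyshev's inequality, $|\Xi_v-\xi_u|\le2\sqrt\Delta$ with probability at least $3/4$. On this event $\psi$ is linear over the relevant range, and $\psi$ is always nondecreasing. So $\E\,\xi_u\psi(\Xi_v)\ge1/(4\sqrt\Delta)$, and likewise with $u$ and $v$ exchanged. The variables $\psi(\Xi_u)$ and $\psi(\Xi_v)$ are increasing functions of independent signs and have mean zero. By Harris's inequality~\cite{blm}, their product has nonnegative mean. Hence $\E z_uz_v\ge1/(8\sqrt\Delta)$.

Put $\sigma=\sum_vz_v$ and $\omega=\sum_v(\deg v)z_v$. Flipping one sign changes $\sum_v z_v$ by at most $1+\sqrt\Delta/3\le2\sqrt\Delta$, and changes $\omega$ by at most $2\Delta^{3/2}$. The Efron--Stein inequality~\cite{blm} gives $\Var\sigma\le n\Delta$ and $\Var\omega\le n\Delta^3$. So $\E|\sigma\omega|\le n\Delta^2$.

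Take $y=\frac\eps2(z-\frac\sigma n\one)$. The linear part of $g(y)$ has mean zero, so
\[
\E g(y)=\frac{\eps^2}4\,\E\Big[\sum_{uv\in G}z_uz_v-\frac{\sigma\omega}n+\frac{e\sigma^2}{n^2}\Big]
\ge\frac{\eps^2}4\Big(\frac e{16\sqrt\Delta}-\Delta^2\Big).
\]
Both cases give the claimed bound.
\end{IEEEproof}

We now prove Proposition~\ref{prop:sharp}. Both $C$ and $B$ are constant for $\alpha\ge\gamma$, by Proposition~\ref{prop:ends}(a) and~\eqref{eq:B}. So assume $\alpha\le\gamma$. Fix a scheme $A$ and apply Lemma~\ref{lem:random} with $\ell=n$. Put
\[
\theta=\frac{k-1}{n-1},\qquad \varphi(t)=\min(\alpha,\gamma(1-\theta t)),\qquad
I=\Big\{0\le i\le n-1:\ \varphi\Big(\frac i{n-1}\Big)<\alpha\Big\}.
\]
Let $G$ be the graph on $x_0,\dots,x_{n-1}$ that joins each $x_i$ with $i\in I$ to its active helpers. Its number of edges $e$ is at most $nd$, and
\begin{equation}\label{eq:edges}
\lim_{\tau\to\infty}\E e=\sum_{i\in I}\frac{di}{n-1}.
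\end{equation}
Give $x_i$ weight $d-\alpha/\beta$ if $i\in I$, and weight $0$ otherwise. In~\eqref{eq:cost}, use the bandwidth term for $i\in I$ and the storage term for $i\notin I$. For every $k$-set $X$ of active incarnations this gives
\begin{equation}\label{eq:phi}
C_A\le\cost(X)\le k\alpha-\beta\Phi(X).
\end{equation}
The bound also covers initial incarnations, because $\alpha\le d\beta$.

The average of $\Phi$ over $k$-sets is $\overline\Phi=\frac kn\big(\theta e-(d-\alpha/\beta)|I|\big)$. By~\eqref{eq:edges},
\[
\lim_{\tau\to\infty}\big(k\alpha-\beta\,\E\overline\Phi\big)=\frac kn\sum_{i=0}^{n-1}\varphi\Big(\frac i{n-1}\Big),
\qquad\text{while}\qquad B=\sum_{i=0}^{k-1}\varphi\Big(\frac i{k-1}\Big).
\]
The function $\varphi$ is monotone with values in $[0,\gamma]$. So each of these two expressions is within $\gamma$ of $k\int_0^1\varphi$, and the limit is at most $B+2\gamma$.

By hypothesis $1-\alpha/\gamma\le k/n-\eps$, and $\theta\ge(k-1)/n$. Hence, for $n>2/\eps$, the set $I$ contains every $i\ge(1-\eps/2)(n-1)$. The limit in~\eqref{eq:edges} is therefore at least $\eps nd/8$.

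Choose $X$ in~\eqref{eq:phi} by Lemma~\ref{lem:disc}, take expectations, and let $\tau\to\infty$. We obtain
\[
C_A\le B-\beta\Big(\frac{a\eps}8\,n\sqrt d-b(n+d^2)-2d\Big).
\]
If $c_\eps$ is small enough and $1/c_\eps\le d\le c_\eps n^{2/3}$, the bracket is at least $a\eps n\sqrt d/16$. Since $B\le nd\beta$, the proposition follows. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}
An exact-repair code of \emph{scale} $L$ has at least $2^{L\M}$ possible files. Each node takes at most $2^{L\alpha}$ values, and any $k$ nodes determine the file. Each node is rebuilt from messages sent by a fixed set of $d$ helpers. Each message is a function of the content of its sender and takes at most $2^{L\gamma/d}$ values. Let $\CE(n,k,d)$ be the supremum of $\M$ over all scales. By running independent copies, the scale can be made arbitrarily large.

\emph{The converse.} Run all $n!$ relabelings of a code in parallel, as in~\cite{ernvall}. Each node helps each other node in a fraction $d/(n-1)$ of them. The result is a code with $n-1$ helpers and the same $\alpha,\gamma,\M$. So $\CE(n,k,d)\le\CE(n,k,n-1)$.

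\emph{Lowering the reconstruction threshold.} For $j\ge2$,
\begin{equation}\label{eq:lower}
\CE(m,j-1,m-1)\ge\CE(m,j,m-1)-\alpha .
\end{equation}
Indeed, if any $j$ nodes determine the file, a given file agrees on some $j-1$ nodes with at most $\binom m{j-1}2^{L\alpha}$ files. Greedy selection gives a subcode in which any $j-1$ nodes determine the file, and loses at most this factor in size. Letting $L\to\infty$ proves~\eqref{eq:lower}.

\emph{The achievability.} Let $f=\limsup_m\CE(m,\lceil\kappa m\rceil,m-1)/m$. We may assume $f>0$. Fix a small $\eps>0$. Choose $m\ge\eps^{-3}$ at which this ratio exceeds $f-\eps$, and put $j=\lceil(\kappa-\eps)m\rceil$. By~\eqref{eq:lower}, there is an \emph{inner code} with parameters $(m,j,m-1)$ and file size $f'm$, where $f'=f-2\eps-2\eps\alpha>0$.

Let $d$ be so large that $R=\lfloor d/(m-1)\rfloor\ge32m^2/\eps^2$. Let $n$ be large, and put $g=\lfloor n/m\rfloor$. In each of $R$ independent rounds, permute $[n]$ uniformly and cut the first $gm$ entries into $g$ groups of size $m$.

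For a $k$-set $S$, call a group \emph{deficient} if it has fewer than $j$ nodes in $S$. The size of the intersection has mean at least $\kappa m$ and variance at most $m/4$. So a group is deficient with probability at most $1/(4\eps^2m)\le\eps$. A transposition in one permutation changes the number of deficient groups by at most $2$. Expose the $Rn$ entries one at a time and apply Azuma's inequality. More than $2\eps Rg$ groups are deficient with probability at most
\[
\exp\Big(-\frac{(\eps Rg)^2}{8Rn}\Big)\le\exp\Big(-\frac{\eps^2Rn}{32m^2}\Big)\le e^{-n}.
\]
This allows a union bound over all $S$. Also, the expected number of pairs of groups that share two nodes is at most $\binom R2\binom n2\big(\frac{m-1}{n-1}\big)^2$, which is bounded as $n\to\infty$.

For large $n$, we can therefore fix an outcome and delete at most $\eps Rg$ groups so that two properties hold. Any two remaining groups share at most one node. For every $k$-set, at least $(1-3\eps)Rg$ remaining groups are not deficient.

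Encode the file by an MDS code of dimension $\lceil(1-3\eps)Rg\rceil$, with one symbol of $\lfloor Lf'm\rfloor$ bits for each remaining group. Store each symbol on its group with the inner code at a large scale $L$. Any $k$ nodes recover the symbols of their non-deficient groups, and hence the file.

Put $L'=Ld/(m-1)$. Each node stores at most $RL\alpha\le L'\alpha$ bits. It is rebuilt inside its groups from at most $R(m-1)\le d$ helpers. Each helper shares only one group with it, and so sends at most $L\gamma/(m-1)=L'\gamma/d$ bits. This is a valid code of scale $L'$. Letting $L\to\infty$ and then $n\to\infty$ gives
\[
\liminf_{n\to\infty}\frac{\CE(n,k,d)}n\ge(1-3\eps)\,\frac{R(m-1)}d\,f' .
\]
Now let $d\to\infty$ and then $\eps\to0$; the right side tends to $f$. By the converse, the left side is at most $\liminf_n\CE(n,k,n-1)/n\le f$ for every $d$. So both limits in the proposition exist and equal $f$. \hfill$\blacksquare$

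\end{document}
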